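\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\para}[1]{\par\vspace{1mm}\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dM}[1]{d_{\mathcal{M},#1}}
\newcommand{\dN}[1]{d_{\mathcal{N},#1}}
\newcommand{\dH}[1]{d_{\mathcal{H},#1}}

\title{Soft and Hard Matchings: Sharp Integrality Gaps\\ for Edit and Gromov-Wasserstein Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
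Two graphs can be compared through a bijection of their nodes or, as in Gromov-Wasserstein matching, through a coupling. The largest ratio between the two resulting edit distances measures how much closer two graphs can become when they are blown up. This ratio has been studied since 2008 and was known to lie between $4/3$ and $2$. In this paper, we determine it using the idea behind hypergraph co-optimal transport, which is to match the arguments of a relation separately. First, we show that the ratio is exactly $2$. Second, we show that for $r$-uniform hypergraphs it is $(1+o(1))\sqrt{\pi r/2}$. Finally, for finite metric spaces of equal size with uniform measures, we show that the largest ratio of the Gromov-Monge to the Gromov-Wasserstein $p$-distance is $2^{1/p}$ for $1\le p\le 2$, and that it tends to $1+\sqrt2$ as $p\to\infty$.
\end{abstract}

\section{Introduction}

Comparing relational data usually begins with a matching of nodes. For two graphs of the same order, the classical choice is a \emph{hard matching}, that is, a bijection. The least number of node pairs on which the matched graphs disagree is their \emph{edit distance}. A \emph{soft matching} may instead split a node among several partners. Minimizing the disagreement over soft matchings gives the Gromov-Wasserstein (GW) distance between the adjacency functions \cite{Mem,CM}. This is also the form of edit distance that extends to graph limits \cite{Lov}.

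For a linear cost, Birkhoff's theorem says that splitting nodes gains nothing. The edit cost is quadratic, and here splitting can help. How much it can help is a question that arose in property testing. Goldreich, Krivelevich, Newman and Rozenberg \cite{GKNR} asked by how much the normalized edit distance of two graphs can drop when each node is replaced by several copies. The worst possible factor is the \emph{integrality gap} between hard and soft matchings. An example of Matsliah \cite[Appendix B]{GKNR} and a bound of Pikhurko \cite{Pik} placed it in $[6/5,3]$. Breitung, Gervens and Grohe \cite{BGG} recently narrowed the range to $[4/3,2]$.

We approach this question through the hypernetwork distance of Chowdhury, Needham, Semrad, Wang and Zhou \cite{CNSWZ}, which builds on the co-optimal transport of Redko et al.\ \cite{RVFC}. That distance uses one matching for nodes and another for hyperedges. For the hypergraph of neighborhoods of a graph, this means matching the rows and the columns of the adjacency matrix separately. The GW cost of a soft matching is an average of such co-optimal costs. Thus, if two bijections match the graphs almost perfectly when one acts on rows and the other on columns, then their mixture costs about half as much as they do on their own. The difficulty is to make sure that no third bijection does better. Our contributions are as follows.

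\begin{itemize}
\item We construct pairs of graphs, and of uniform hypergraphs, for which a divisibility obstruction at many scales rules out every such bijection (Proposition~\ref{prop:main}). It follows that the integrality gap of graph edit distance is exactly $2$, and that doubling each node already approaches this factor (Theorem~\ref{thm:graphs}).

\item We show that the gap for $r$-uniform hypergraphs is $(1+o(1))\sqrt{\pi r/2}$ (Theorem~\ref{thm:hypergraphs}). The upper bound replaces $r$ independent matchings by a single one along a martingale.

\item We compare the Gromov-Monge and GW $p$-distances between finite metric spaces with uniform measures. We find the best constant for $1\le p\le 2$, and find it up to a factor $5^{1/p}$ for $p>2$ (Theorem~\ref{thm:metric}). In the commonly used case $p=2$ it is $\sqrt2$.
\end{itemize}

\subsection{Related Work}

\para{Edit distance and blow-ups.}
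The closest work is \cite{BGG}, and the upper bound of $2$ for graphs is theirs. Their lower bound of $4/3$ mixes a forward and a backward shift of a cycle, and charges for displacement by means of marker nodes that are held in place by their degrees. We borrow both devices, and Lemma~\ref{lem:features} is a variant of their marker lemma. In their example the markers account for two thirds of the soft cost. In comparison, our markers are shared by many scales, so that their part of the cost tends to zero. For $r$-uniform hypergraphs, the triangle inequality argument behind Pikhurko's bound gives a gap of $O(r)$. We know of no earlier sublinear upper bound, or lower bound that grows with $r$.

\para{Gromov-Monge and Gromov-Wasserstein distances.}
Soft and hard matchings give the same distance for non-atomic spaces \cite{MN}, and for finite uniform spaces when the objective is concave \cite{ML,MN}. Concavity is also used in \cite{RVFC} to identify co-optimal transport with GW matching. Our comparison holds for all finite uniform spaces of equal size. It rests on a moment inequality for independent random variables; see \cite{NO} for related inequalities.

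\para{Sources of the techniques.}
The principle that a map of bounded total displacement can behave badly at only a few scales is familiar from coarse differentiation \cite{EFW}. Our upper bound for hypergraphs smooths a Boolean function and then thresholds it, as in the surface area tests of Kothari, Nayyeri, O'Donnell and Wu \cite{KNOW} and Neeman \cite{Nee}. The weighting of thresholds in Lemma~\ref{lem:threshold} is taken from \cite{Nee}.

\section{Matchings: Theoretical Formulations}

This section defines the distances to be compared, and shows how to add a linear term to them.

\subsection{Background: Uniform Networks}

\begin{definition}
Let $r\ge2$. An \emph{$r$-network} is a pair $N=(X,\omega)$, where $X$ is a finite set carrying the uniform probability measure and $\omega:X^r\to\R$ is symmetric. It is \emph{simple} if $\omega$ takes values in $[0,1]$ and vanishes on tuples with a repeated entry. We describe a simple network by the weights of its $r$-element sets. An \emph{$r$-uniform hypergraph} is a simple $r$-network with weights in $\{0,1\}$, and a \emph{graph} is a $2$-uniform hypergraph.
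\end{definition}

Throughout, $N=(X,\omega)$ and $N'=(X',\omega')$ have the same number $n$ of nodes, and $1\le p<\infty$.

\begin{definition}
For couplings $\xi_1,\dots,\xi_r$ of the uniform measures on $X$ and $X'$, put
\[
\mathrm{dis}_p(\xi_1,\dots,\xi_r)=\Big(\sum_{x\in X^r}\sum_{x'\in (X')^r}|\omega(x)-\omega'(x')|^p\prod_{i=1}^r\xi_i(x_i,x_i')\Big)^{1/p}.
\]
The \emph{co-optimal distance} $\dH{p}(N,N')$ is the minimum over all choices. The \emph{GW distance} $\dN{p}(N,N')$ is the minimum subject to $\xi_1=\dots=\xi_r$. The \emph{Gromov-Monge distance} $\dM{p}(N,N')$ also requires the common coupling to be induced by a bijection.
\end{definition}

Thus $\dH{p}\le\dN{p}\le\dM{p}$. For $r=2$, the first of these is the hypernetwork distance of \cite{CNSWZ}, with $X$ indexing both nodes and hyperedges. For hypergraphs, $\dM{1}$ is the edit distance multiplied by $r!/n^r$.

Given a tuple $\tau=(\tau_1,\dots,\tau_r)$ of bijections $X\to X'$ and a function $F$ on $(X')^r$, write $F_\tau(x)=F(\tau_1x_1,\dots,\tau_rx_r)$. The \emph{co-optimal cost} of $\tau$ is
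\[
c_p(\tau)=\sum_{x\in X^r}|\omega(x)-\omega'_\tau(x)|^p.
\]
For a single bijection $\phi$ we abbreviate $c_p(\phi,\dots,\phi)$ to $c_p(\phi)$. By Birkhoff's theorem, couplings are exactly the mixtures of couplings induced by bijections. Since $\mathrm{dis}_p^p$ is linear in each argument,
\begin{equation}\label{eq:birkhoff}
n^r\,\dM{p}^p=\min_\phi c_p(\phi),\qquad n^r\,\dN{p}^p=\min_\lambda\ \E\, c_p(\sigma_1,\dots,\sigma_r),
\end{equation}
where $\lambda$ ranges over probability distributions on bijections and the $\sigma_i$ are independent with law $\lambda$.

\begin{definition}
The \emph{integrality gap} $\gamma_r$ is the least constant such that $\dM{1}\le\gamma_r\,\dN{1}$ for all pairs of $r$-uniform hypergraphs of equal order. Likewise, $\Gamma_p$ is the least constant such that $\dM{p}\le\Gamma_p\,\dN{p}$ for all pairs of finite metric spaces of equal size, viewed as $2$-networks.
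\end{definition}

\begin{remark}[Blow-ups]\label{rmk:blowup}
The \emph{blow-up} $N[t]$ has node set $X\times\{1,\dots,t\}$, with $\omega$ pulled back along the projection. A bijection of blow-ups projects to a coupling of the same distortion, so $\dM{p}(N[t],N'[t])\ge\dN{p}(N,N')$. Conversely, if $\lambda$ is uniform on a list $\phi_1,\dots,\phi_t$, then the bijection $(x,i)\mapsto(\phi_ix,i)$ shows that $n^r\dM{p}(N[t],N'[t])^p\le\E\,c_p(\sigma_1,\dots,\sigma_r)$. Such laws are dense. Hence $\gamma_r$ is the supremum of the factors by which a blow-up can decrease normalized edit distance.
\end{remark}

\subsection{Node Features}

Given a list of \emph{features} $f_1,\dots,f_m:X\cup X'\to[0,1]$, with repetitions allowed, define the \emph{feature cost} of a bijection by
\[
\ell_p(\phi)=\sum_{l=1}^m\sum_{x\in X}|f_l(x)-f_l(\phi x)|^p.
\]
Features can be absorbed into the networks themselves.

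\begin{lemma}\label{lem:features}
Let $N,N'$ be simple $r$-networks with a list of features. There are simple $r$-networks on sets $X\sqcup Z$ and $X'\sqcup Z$ whose cost $\overline c_p$ has the following properties.
\begin{enumerate}
\item If bijections $\tau_i:X\to X'$ are extended by the identity on $Z$, then
\[
\overline c_p(\tau)=c_p(\tau)+(r-1)!\sum_{i=1}^r\ell_p(\tau_i).
\]
\item The minimum of $\overline c_p$ over single bijections $X\sqcup Z\to X'\sqcup Z$ equals the minimum of $c_p(\phi)+r!\,\ell_p(\phi)$ over bijections $\phi:X\to X'$.
\end{enumerate}
If $\omega,\omega'$ and the features take values in $\{0,1\}$, then the new networks are hypergraphs.
\end{lemma}

\begin{proof}
We make the same additions to both networks, and all unspecified new weights are zero. For each $l$, add a set $Z_l$ of $r-1$ new nodes, and give $\{x\}\cup Z_l$ the weight $f_l(x)$ for every old node $x$. Let $n_0$ be the resulting number of nodes. Give the old nodes type $1$ and the new nodes distinct types $2,\dots,t$. Next put $K=3n_0^r$, and add disjoint sets $U_1,\dots,U_{tK}$, each of $r-1$ nodes of type $0$. Give $\{v\}\cup U_i$ weight $1$ whenever $v$ has type $j\ge1$ and $i\le jK$.

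In Part 1, a tuple outside $X^r$ can change weight only if it consists of one node of $X$ and the nodes of some $Z_l$. Those with the node of $X$ in position $i$ contribute $(r-1)!\,\ell_p(\tau_i)$. This proves Part 1, and shows that these costs are at most $n_0^r$.

A node of type $j\ge 0$ lies in at least $jK$ sets of weight $1$, and in at most $jK+n_0^r$ sets of positive weight. A bijection that changes the type of some node therefore matches at least $K-n_0^r=2n_0^r$ sets of weight $1$ with sets of weight $0$, and is not optimal. A bijection that preserves types fixes each $Z_l$ and restricts to some $\phi:X\to X'$. Its cost is at least $c_p(\phi)+r!\,\ell_p(\phi)$. Together with Part 1, this proves Part 2.
\end{proof}

\section{Multiscale Hypergraphs}

In this section we construct the examples behind our lower bounds. Fix $r\ge2$ and put $h=\lfloor r/2\rfloor$. For $\alpha\in\{0,1\}^r$, write $|\alpha|=\sum_i\alpha_i$.

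\begin{proposition}\label{prop:main}
For every $\eps>0$ there are two $r$-uniform hypergraphs of equal order, bijections $\phi_0,\phi_1$ between their node sets, and a number $\Lambda>0$ such that:
\begin{enumerate}
\item every bijection $\phi$ satisfies $c_1(\phi)\ge h\Lambda$;
\item $c_1(\phi_{\alpha_1},\dots,\phi_{\alpha_r})\le\big(\big|h-|\alpha|\big|+\eps\big)\Lambda$ for every $\alpha\in\{0,1\}^r$;
\item $\phi_0$ and $\phi_1$ differ at no more than $\eps\Lambda$ nodes.
\end{enumerate}
\end{proposition}

For $r=2$, the pair $(\phi_0,\phi_1)$ shows that $\dH{1}\le\eps\,\dM{1}$. The following example explains where this pair comes from, and why we need many scales.

\begin{example}[One Scale]
Take two adjacent intervals of integers of length $D$, where $D$ is a large multiple of $2w$. Join $a$ in the first interval to $a'$ in the second when $\lfloor(a+a')/w\rfloor$ is odd. Define a second graph in the same way using $a+a'+1$. Shifting exactly one argument by $-1$ aligns the two patterns, while shifting neither or both leaves them one step apart.

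These graphs are nevertheless isomorphic, since the second interval can be rotated cyclically. The rotation sends one node a distance $D-1$. We will see that a move of a given length is useful at essentially one scale. We can therefore superpose many scales, and guard all of them with a feature cost comparable to the cost of just one.
\end{example}

\subsection{The Construction}

Let $T$ be a multiple of $r$ with $T\ge\max\{8r^2,24r^2/\eps\}$. Put $D_0=1$, and for each \emph{level} $j=1,\dots,T$ define
\[
D_j=T^{2(r-1)^{T-j}}D_{j-1},\qquad w_j=TD_{j-1}.
\]
For graphs this is simply $D_j=T^{2j}$ and $w_j=T^{2j-1}$. In general $w_j$ divides $D_j$, we have $w_j\le D_j/T$, and $rD_j$ divides $D_{j+1}$. Moreover $(D_{j+1}/D_j)^{r-1}=D_j/D_{j-1}=w_{j+1}/w_j$, so the positive integer
\[
\rho=D_j^{r-1}/w_j
\]
does not depend on $j$. This will give all levels the same cost.

Let $L=rD_T$ and $X=X'=\{0,\dots,L-1\}$. At level $j$, divide $X$ into consecutive intervals of length $D_j$, called \emph{arcs}, and into consecutive intervals of length $rD_j$, called \emph{windows}. A \emph{transversal} of a window is an $r$-set with one node in each of its arcs. A window lies inside a single arc of every higher level. Hence an $r$-set is a transversal of at most one window, over all levels.

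All hyperedges are transversals. For a tuple $a$, write $u(a)=a_1+\dots+a_r$. A transversal $a$ of a window of level $j$ is a hyperedge
\[
\text{of $N$ if }\Big\lfloor \frac{u(a)}{w_j}\Big\rfloor\text{ is odd},\qquad
\text{and of $N'$ if }\Big\lfloor \frac{u(a)+h}{w_j}\Big\rfloor\text{ is odd}.
\]
The features consist of $10r\rho$ copies of the indicator of $\{y,\dots,L-1\}$ for each $1\le y<L$, together with $3\rho w_j$ copies of the indicator of each arc of level $j$, for each $j$.

For a bijection $\phi$ of $X$, let $s(x)=\phi(x)-x$. Let $J(x)$ be the set of levels at which $x$ and $\phi(x)$ lie in different arcs. Then
\begin{equation}\label{eq:featurecost}
\ell_1(\phi)=2\rho\sum_{x\in X}\Big(5r|s(x)|+3\sum_{j\in J(x)}w_j\Big).
\end{equation}

\subsection{The Obstruction in One Window}

Fix a bijection $\phi$. An $r$-set $a$ is \emph{mismatched} if its weight in $N$ differs from the weight of $\phi(a)$ in $N'$. Call a node $x$ \emph{bad} at level $j$ if $|s(x)|>w_j/(2r)$ or $j\in J(x)$, and \emph{good} otherwise. Its \emph{charge} is
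\[
\chi_j(x)=\begin{cases}\min\{|s(x)|,rD_j\}+2w_j&\text{if $x$ is bad at level $j$,}\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:window}
The number of mismatched transversals of a window $W$ of level $j$ is at least
\[
\rho\Big(hD_j-\sum_{x\in W\cup\phi^{-1}(W)}\chi_j(x)\Big).
\]
\end{lemma}

\begin{proof}
Write $D=D_j$ and $w=w_j$. Let $\tilde s(x)=s(x)$ for good $x$ and $\tilde s(x)=0$ for bad $x$, and put $\Sigma=\sum_{x\in W}\tilde s(x)$. Let $\nu$ be the number of bad nodes in $W$. Let $P$ be the sum of $\min\{|s(x)|,rD\}$ over the bad nodes in $W\cup\phi^{-1}(W)$.

\para{Divisibility.} Let $W_0=W\cap\phi^{-1}(W)$. Both $W_0$ and $\phi(W_0)$ are subsets of $W$, so
\[
\sum_{x\in W_0}s(x)=\sum_{x\in W\setminus W_0}x\ -\sum_{x\in\phi^{-1}(W)\setminus W_0}\phi(x).
\]
Each term on the right comes from a node $x$ whose move leaves or enters $W$. Such a node is bad. Since $W$ has the form $[irD,(i+1)rD)$, the term is within $\min\{|s(x)|,rD\}$ of a multiple of $rD$. We obtain $\Sigma$ from the left side by deleting the bad nodes of $W_0$, each of which has $|s(x)|\le rD$. It follows that $\Sigma$ is within $P$ of $rD\Z$. The distance from $hD$ to $rD\Z$ is $hD$, and therefore
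\begin{equation}\label{eq:divisibility}
|hD+\Sigma|\ge hD-P.
\end{equation}

\para{Signed count.} Identify the transversals of $W$ with the product $B$ of its $r$ arcs. Let $G\subseteq B$ consist of the tuples of good nodes. Then $|B\setminus G|\le\nu D^{r-1}$, and $\phi$ maps $G$ injectively into $B$. For $a\in B$, put $\Delta(a)=h+\sum_i\tilde s(a_i)$. We have
\[
|\Delta(a)|\le h+w/2\le w,\qquad \sum_{a\in B}\frac{\Delta(a)}{w}=\rho\,(hD+\Sigma).
\]
For $a\in G$ we have $u(\phi a)+h=u(a)+\Delta(a)$. Writing $\{\cdot\}$ for the fractional part, consider the integer
\[
e(a)=\Big\lfloor\frac{u(\phi a)+h}{w}\Big\rfloor-\Big\lfloor\frac{u(a)}{w}\Big\rfloor
=\frac{\Delta(a)}{w}+\Big\{\frac{u(a)}{w}\Big\}-\Big\{\frac{u(\phi a)+h}{w}\Big\}.
\]
As $|\Delta(a)|\le w$, it lies in $\{-1,0,1\}$. It is therefore nonzero exactly when $a$ is mismatched.

We now sum over $G$. The first term on the right sums to $\rho(hD+\Sigma)$ with an error of at most $|B\setminus G|$. Since $w$ divides $D$, the values of $u$ on $B$ are equidistributed modulo $w$. Hence $\{u/w\}$ and $\{(u+h)/w\}$ have the same sum $S$ over $B$. Their sums over $G$ and over $\phi(G)$, respectively, both lie in $[S-|B\setminus G|,\,S]$. The number of mismatched transversals is thus at least
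\[
\Big|\sum_{a\in G}e(a)\Big|\ge\rho\,|hD+\Sigma|-2\nu D^{r-1}\ge\rho\,(hD-P-2\nu w),
\]
where we used \eqref{eq:divisibility} and $D^{r-1}=\rho w$. Finally, $P+2\nu w$ is at most the total charge in the statement.
\end{proof}

\subsection{Summing Over Scales}

The next lemma is the reason the construction works: its constants do not depend on the number of levels.

\begin{lemma}\label{lem:scales}
Every node $x$ satisfies $\sum_{j=1}^T\chi_j(x)\le5r|s(x)|+3\sum_{j\in J(x)}w_j$.
\end{lemma}

\begin{proof}
Write $s=|s(x)|$. At a level with $s\le w_j/(2r)$, the charge is at most $3w_j$ if $j\in J(x)$, and is zero otherwise. The remaining levels, if any, form an interval $1,\dots,k$, and $w_k<2rs$. Level $k$ contributes at most $(1+4r)s$. The lower levels contribute at most
\[
\sum_{j<k}2rD_j\le4rD_{k-1}=\frac{4rw_k}{T}\le\frac{8r^2s}{T}\le s.
\]
The claim follows from $4r+2\le5r$.
\end{proof}

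\begin{proof}[Proof of Proposition \ref{prop:main}]
Apply Lemma~\ref{lem:features} to $N$, $N'$ and the features above. In this proof $c_1$ denotes the cost for $N,N'$, and $\overline c_1$ the cost for the resulting hypergraphs. Put $\Lambda=(r-1)!\,\rho LT$. Let $\phi_0=\id$, and let $\phi_1(x)=x-1\bmod L$ on $X$, extended by the identity. These differ at $L\le\Lambda/T\le\eps\Lambda$ nodes, which is Part 3.

\para{Hard matchings.} Let $\phi$ be any bijection of $X$. Level $j$ has $L/(rD_j)$ windows, and each node is charged in at most two of them. By Lemma~\ref{lem:window}, Lemma~\ref{lem:scales} and \eqref{eq:featurecost}, the number of mismatched $r$-sets is at least
\[
\frac{\rho hLT}{r}-2\rho\sum_{x\in X}\sum_{j=1}^T\chi_j(x)\ \ge\ \frac{\rho hLT}{r}-\ell_1(\phi).
\]
Each contributes $r!$ to $c_1(\phi)$, so $c_1(\phi)+r!\,\ell_1(\phi)\ge h\Lambda$. Part 1 now follows from Lemma~\ref{lem:features}.

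\para{Co-optimal matchings.} Let $\tau=(\phi_{\alpha_1},\dots,\phi_{\alpha_r})$. Call a product of the arcs of a window, in any order, a \emph{box}. The functions $\omega$ and $\omega'$ are the sums of their restrictions to boxes, so by the triangle inequality we may treat each box $B$ separately. Suppose that $B$ has level $j$. If both $a$ and $\tau a$ lie in $B$, then no coordinate wraps around, and $u(\tau a)+h=u(a)+h-|\alpha|$. By equidistribution modulo $w_j$, the weights differ for at most
\[
\big|h-|\alpha|\big|\,D_j^r/w_j=\big|h-|\alpha|\big|\,\rho D_j
\]
such tuples. The tuples for which exactly one of $a,\tau a$ lies in $B$ number at most $2rD_j^{r-1}\le2r\rho D_j/T$. There are $(r-1)!\,L/D_j$ boxes at each level $j$, and hence
\[
c_1(\tau)\le\big(\big|h-|\alpha|\big|+2r/T\big)\Lambda.
\]
We have $\ell_1(\phi_0)=0$. The total displacement of $\phi_1$ is less than $2L$, and it moves $L/D_j$ nodes out of their arcs at level $j$. Since $\sum_jw_j/D_j\le1$, equation \eqref{eq:featurecost} gives $\ell_1(\phi_1)\le(20r+6)\rho L$. By Lemma~\ref{lem:features},
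\[
\overline c_1(\tau)\le\Big(\big|h-|\alpha|\big|+\frac{20r^2+8r}{T}\Big)\Lambda.
\]
As $20r^2+8r\le24r^2\le\eps T$, this proves Part 2.
\end{proof}

Taking $\lambda$ uniform on $\{\phi_0,\phi_1\}$ in \eqref{eq:birkhoff} and letting $\eps\to0$, we obtain
\begin{equation}\label{eq:lower}
\gamma_r\ \ge\ \frac{h}{\E\,|h-\mathrm{Bin}(r,1/2)|}.
\end{equation}

\section{Sharp Gaps for Edit Distance}

We now show that \eqref{eq:lower} is exact for graphs, and asymptotically exact for hypergraphs.

\subsection{Graphs}

\begin{theorem}\label{thm:graphs}
The integrality gap of graph edit distance is $\gamma_2=2$. Moreover, for every $\eps>0$ there are non-isomorphic graphs $N,N'$ of equal order with
\[
\dM{1}(N[2],N'[2])\le\big(\tfrac12+\eps\big)\,\dM{1}(N,N').
\]
\end{theorem}

The inequality $\gamma_2\le2$ is due to \cite{BGG}. We include a proof that covers real weights and all $p$, for use in Section~\ref{sec:metric}. From now on, put $\kappa=1+\sqrt2$.

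\begin{lemma}\label{lem:decoupling}
All $2$-networks of equal order satisfy $\dM{p}^p\le C_p\,\dN{p}^p$, where $C_p=2$ for $1\le p\le2$ and $C_p=5\kappa^p$ for $p>2$.
\end{lemma}

\begin{proof}
The co-optimal cost can be written with one matching on each side:
\[
c_p(\phi,\psi)=\sum_{x'\in X',\,y\in X}\big|\omega(\phi^{-1}x',y)-\omega'(x',\psi y)\big|^p.
\]
By \eqref{eq:birkhoff}, it suffices to prove $\E\,c_p(\phi,\phi)\le C_p\,\E\,c_p(\phi,\psi)$ for independent and identically distributed $\phi,\psi$. Term by term, this follows from
\begin{equation}\label{eq:decoupling}
\E|U-V|^p\le C_p\,\E|U-V'|^p,
\end{equation}
where $(U,V)$ is any pair of finitely valued real random variables and $(U',V')$ is an independent copy.

\para{The case $p\le2$.} By Schoenberg's theorem \cite{Sch}, the line with the metric $|s-t|^{p/2}$ embeds isometrically in Hilbert space. For the images of our variables, denoted by the same letters,
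\begin{align*}
\E\|U-V\|^2&=\|\E U-\E V\|^2+\mathrm{Var}(U-V)\\
&\le2\big(\|\E U-\E V\|^2+\mathrm{Var}\,U+\mathrm{Var}\,V\big)=2\,\E\|U-V'\|^2.
\end{align*}

\para{The case $p>2$.} If the right side of \eqref{eq:decoupling} vanishes, then $U$ and $V$ equal the same constant. Otherwise normalize so that $\E|U-V'|^p=1$, and put $Y=|U-V|$. If $U-V>t$ and $U'-V'>t$, then $U-V'>t$ or $U'-V>t$. Thus $\Pr(U-V>t)^2\le2\Pr(U-V'>t)$, and similarly for the lower tail. It follows that $\Pr(Y>t)^2\le4\Pr(|U-V'|>t)\le4t^{-p}$ for $t>0$. Therefore
\[
\E\big[Y^p;\,Y\le\kappa^2\big]\le\int_0^{\kappa^2}pt^{p-1}\cdot2t^{-p/2}\,dt=4\kappa^p.
\]
Let $U''$ be a further independent copy of $U$. Condition the inequality
\[
Y\le|U-V'|+|V'-U''|+|U''-V|
\]
on $(U,V)$. The middle term becomes a constant that is at most $1$, and the other two have $L^p$ norm at most $1$. Hence $\E(Y-1)_+^p\le2^p$. Since $\kappa^2-1=2\kappa$, we have $Y\le\frac{\kappa}{2}(Y-1)$ whenever $Y>\kappa^2$. So $\E[Y^p;\,Y>\kappa^2]\le\kappa^p$, which completes the proof.
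\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
Take $r=2$ in Proposition~\ref{prop:main}. Every bijection costs at least $\Lambda$. The pairs $(\phi_0,\phi_0)$ and $(\phi_1,\phi_1)$ cost at most $(1+\eps)\Lambda$, and the two mixed pairs cost at most $\eps\Lambda$. The average of the four is at most $(\frac12+\eps)\Lambda$. By \eqref{eq:birkhoff} and Remark~\ref{rmk:blowup}, this gives $\gamma_2\ge2$ and the statement about blow-ups. Lemma~\ref{lem:decoupling} gives $\gamma_2\le2$.
\end{proof}

\subsection{Uniform Hypergraphs}

\begin{theorem}\label{thm:hypergraphs}
As $r\to\infty$, we have $\gamma_r=(1+o(1))\sqrt{\pi r/2}$.
\end{theorem}

We first need an estimate for Boolean functions. Write $m(t)=\min\{t,1-t\}$.

\begin{lemma}\label{lem:threshold}
For every $\beta>\sqrt{\pi/2}$ there are a constant $C$ and a smooth function $\eta:[0,1]\to[0,1]$, with $\eta(0)=0$ and $\eta(1)=1$, such that the following holds. If $f$ is a $\{0,1\}$-valued function of independent, finitely valued random variables $\sigma_1,\dots,\sigma_q$, then
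\[
\sum_{i=1}^q\E\big|\eta(\E[f\mid\sigma_i])-\eta(\E f)\big|\le(\beta\sqrt q+C)\,m(\E f).
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be the standard normal distribution function, and let $I=\Phi'\circ\Phi^{-1}$. Substituting $t=\Phi(z)$ gives
\[
\int_0^1\frac{m(t)}{I(t)}\,dt=\int_\R\Phi(-|z|)\,dz=\sqrt{2/\pi}>1/\beta.
\]
We may therefore choose $\eta$ so that $\eta'$ is compactly supported in $(0,1)$ and $0\le\eta'\le\beta m/I$. With $C_1=\max|\eta''|$, we also have $\eta'\le C_1m$.

Put $t=\E f$, which we may assume lies in $(0,1)$, and $\Delta_i=\E[f\mid\sigma_i]-t$. The $\Delta_i$ are projections of $f-t$ onto mutually orthogonal subspaces, so $\sum_i\E\Delta_i^2\le t(1-t)\le m(t)$. By Taylor's theorem, the sum to be bounded is at most
\begin{equation}\label{eq:taylor}
\eta'(t)\sum_i\E|\Delta_i|+C_1m(t).
\end{equation}
The variables $\zeta_i=\operatorname{sgn}\Delta_i-\E\operatorname{sgn}\Delta_i$ are independent and centered. They satisfy $|\zeta_i|\le2$ and $\E[f\zeta_i]=\E|\Delta_i|$, and $v^2:=\sum_i\E\zeta_i^2\le q$. We may assume $v>0$, as otherwise every $\Delta_i$ vanishes. The $L^1$ Berry--Esseen theorem \cite{Gol} provides a standard normal $g$, on an extension of the probability space, such that
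\[
\E\Big|\sum_i\zeta_i-vg\Big|\le C_0v^{-2}\sum_i\E|\zeta_i|^3\le2C_0,
\]
with $C_0$ an absolute constant. Among events of probability $t$, the integral of $g$ is largest on an upper tail, where it equals $I(t)$. Hence
\[
\sum_i\E|\Delta_i|=\E\Big[f\sum_i\zeta_i\Big]\le\sqrt q\,I(t)+2C_0.
\]
Substituting this in \eqref{eq:taylor} proves the lemma with $C=(2C_0+1)C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hypergraphs}]
The denominator in \eqref{eq:lower} is $(1+o(1))\sqrt{r/(2\pi)}$, which gives the lower bound.

For the upper bound, fix $\beta>\sqrt{\pi/2}$ and take $\eta$ and $C$ from Lemma~\ref{lem:threshold}. Enlarge $C$ so that $\eta$ is $C$-Lipschitz. Let $N,N'$ be $r$-uniform hypergraphs on a common set $X$, and let $\|\cdot\|$ be the $\ell^1$ norm on $X^r$. Let $\phi,\sigma_1,\dots,\sigma_r$ be independent samples from an optimal law in \eqref{eq:birkhoff}, and put
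\[
\sigma=(\sigma_1,\dots,\sigma_r),\qquad A=\E\|\omega-\omega'_\sigma\|=n^r\dN{1}(N,N').
\]
For $S\subseteq\{1,\dots,r\}$, let $\sigma^S$ be obtained from $\sigma$ by replacing the entries in $S$ with $\phi$. Because each argument has its own matching, a change of variables gives the following principle for all functions $F,F'$ on $X^r$:
\begin{equation}\label{eq:invariance}
\text{if $\tau_i=\tau'_i$, then $\|F_\tau-F'_{\tau'}\|$ does not depend on this common entry.}
\end{equation}

\para{One step.} Let $M_k=\E[\omega'_\sigma\mid\sigma_1,\dots,\sigma_k]$. Jensen's inequality gives $\E\|\omega-M_k\|\le A$. Since $\omega$ and $\omega'$ take values in $\{0,1\}$, it follows that
\begin{equation}\label{eq:ends}
\E\|m(M_k)\|\le A,\qquad \E\|\eta(M_k)-\omega'_\sigma\|\le C\,\E\|M_k-\omega'_\sigma\|\le2CA.
\end{equation}
By the symmetry of $\omega'$, the quantity
\[
\E\big\|\eta\big(\E[\omega'_\sigma\mid\sigma_1,\dots,\sigma_k,\sigma_i]\big)-\eta(M_k)\big\|
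\]
is the same for all $i>k$. Sum it over these $i$, and apply Lemma~\ref{lem:threshold} at each point of $X^r$, conditionally on $\sigma_1,\dots,\sigma_k$. For $k<r$ we obtain
\begin{equation}\label{eq:step}
\E\|\eta(M_{k+1})-\eta(M_k)\|\le\frac{\beta\sqrt r+C}{r-k}\,A.
\end{equation}

\para{One block.} Put $b=\lfloor r^{3/4}\rfloor$. We claim that every $S$ with $|S|\le b$ satisfies
\begin{equation}\label{eq:block}
\E\|\omega'_\sigma-\omega'_{\sigma^S}\|\le\Big(4C+|S|\,\frac{\beta\sqrt r+C}{r-b}\Big)A.
\end{equation}
By symmetry we may take $S=\{1,\dots,s\}$. We can write $M_k=F^k_{(\sigma_1,\dots,\sigma_k,\id,\dots,\id)}$ for a deterministic function $F^k$. Let $\widetilde M_k$ be the same expression with each of $\sigma_1,\dots,\sigma_k$ replaced by $\phi$. Then
\[
\|\omega'_\sigma-\omega'_{\sigma^S}\|\le\|\omega'_\sigma-\eta(M_0)\|+\sum_{k=0}^{s-1}\|\eta(\widetilde M_{k+1})-\eta(\widetilde M_k)\|+\|\eta(\widetilde M_s)-\omega'_{\sigma^S}\|.
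\]
In the summand with index $k$, principle \eqref{eq:invariance} lets us change the first $k$ entries back to $\sigma_1,\dots,\sigma_k$. The one remaining occurrence of $\phi$ is independent of these and has the law of $\sigma_{k+1}$. The expectation of this summand is therefore the left side of \eqref{eq:step}. In the same way, the last term equals $\|\eta(M_s)-\omega'_\sigma\|$. The claim follows from \eqref{eq:ends} and \eqref{eq:step}.

\para{All blocks.} Partition $\{1,\dots,r\}$ into $\lceil r/b\rceil$ blocks of size at most $b$. Pass from $\sigma$ to $(\phi,\dots,\phi)$ one block at a time. By \eqref{eq:invariance}, the step that changes the block $S$ has length $\|\omega'_\sigma-\omega'_{\sigma^S}\|$, whichever blocks were changed before it. Hence \eqref{eq:block} gives
\[
\E\,c_1(\phi)\le\Big(1+4C\lceil r/b\rceil+\frac{r}{r-b}\,(\beta\sqrt r+C)\Big)A=\big(\beta\sqrt r+O_\beta(r^{1/4})\big)A.
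\]
Some bijection costs no more than this average. Since $\beta>\sqrt{\pi/2}$ was arbitrary, the theorem follows.
\end{proof}

\section{Further Results for Metric Spaces}\label{sec:metric}

We now turn to metric measure spaces, the original setting of the GW distance.

\begin{theorem}\label{thm:metric}
For $1\le p\le2$ we have $\Gamma_p=2^{1/p}$. For $2<p<\infty$ we have
\[
\max\big\{2^{1-1/p},\,5^{-1/p}(1+\sqrt2)\big\}\le\Gamma_p\le5^{1/p}(1+\sqrt2).
\]
In particular, $\Gamma_p$ is smallest at $p=2$, and $\Gamma_p\to1+\sqrt2$ as $p\to\infty$.
\end{theorem}

The lower bounds for $p>2$ need a second construction, which is given in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:paths}
Let $p>2$ and $\theta\in[0,1]$, and let $\delta=1/k$ for an integer $k\ge2$. Then
\begin{equation}\label{eq:paths}
\Gamma_p^p\ge\frac{(1-\delta)\theta^p+\delta(2-\theta)^p}{(1-\delta)^2\theta^p+2\delta(1-\delta)(1-\theta)^p+\delta^2(2-\theta)^p}.
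\end{equation}
\end{lemma}

\begin{remark}[From Weights to Metrics]\label{rmk:metric}
Adding $1$ to all off-diagonal values of a simple $2$-network gives a metric, since all nonzero distances then lie in $[1,2]$. Suppose that we do this to both networks. The term of $c_p(\phi,\psi)$ indexed by $(x,y)$ changes only if exactly one of the equalities $x=y$ and $\phi x=\psi y$ holds. If $\phi$ and $\psi$ differ at $q$ nodes, there are $2q$ such terms. Thus $c_p(\phi)$ is unchanged, and $c_p(\phi,\psi)$ increases by at most $2^{p+1}q$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
The upper bounds are Lemma~\ref{lem:decoupling}. For the graphs of Proposition~\ref{prop:main} we have $c_p=c_1$. Turn them into metric spaces by Remark~\ref{rmk:metric}. Every bijection still costs at least $\Lambda$, while the uniform law on $\{\phi_0,\phi_1\}$ has expected cost at most $(\frac12+\eps+2^{p+1}\eps)\Lambda$. So $\Gamma_p^p\ge2$ for every $p$.

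Now let $p>2$. Taking $\theta=0$ and $k\to\infty$ in Lemma~\ref{lem:paths} gives $\Gamma_p^p\ge2^{p-1}$. Next take $\theta=1-1/\sqrt2$, so that $1-\theta=\kappa\theta$ and $2-\theta=\kappa^2\theta$. With $k=\lceil\kappa^p\rceil$ we have $\delta\kappa^p\in[\frac12,1]$, and hence
\[
\Gamma_p^p\ge\frac{\delta\kappa^{2p}}{(1+\delta\kappa^p)^2}\ge\frac29\,\kappa^p\ge\frac{\kappa^p}{5}.\qedhere
\]
\end{proof}

\section{Conclusion}

Treating a soft matching as a random co-optimal matching determines the integrality gap for graphs, and for metric spaces with $p\le2$. It also gives the leading term for hypergraphs of large rank. We have not found the exact value of $\gamma_r$ for any fixed $r\ge3$, or of $\Gamma_p$ for any fixed $p>2$. For even $r$ the bound \eqref{eq:lower} equals $2^r/\binom{r}{r/2}$, and it is natural to ask whether this is always sharp. Our examples are very large and have unbounded degree, so the gap for graphs of bounded degree is also of interest.

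\appendix
\section{Appendix}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:paths}]
Fix a small $\eps>0$, and put $R=\lceil\eps^{-2}\rceil$ and $w=\lceil R^{p+1}/\eps\rceil$. Let $L$ be sufficiently large in terms of $p$, $k$ and $\eps$, and put $\Lambda=L^2w^{-p}$. Implied constants depend only on $p$ and $k$. Write $\Psi(t)=|t-\theta|^p$.

\para{Construction.} Join two poles $o,o'$ by $k$ internally disjoint paths of length $L$, and let $d$ be the resulting graph metric. Denote the interior nodes of path $i$ by $(i,a)$, where $1\le a<L$ is the position counted from $o$. Let $X$ consist of all nodes except $o'$, and $X'$ of all nodes except $o$. Put $g(u)=\mathrm{dist}(u,2w\Z)/w$. For $a\ne a'$, give the pair $\{(i,a),(i,a')\}$ the weight $g(a+a')$ in $N$ and the weight $g(a+a'-\theta)$ in $N'$. All other weights are zero.

Let $f_0(i,a)=a$, with $f_0(o)=0$ and $f_0(o')=L$. For $1\le i\le k$, let $f_i(i,a)=\min\{a,L-a\}$, and let $f_i$ vanish elsewhere. These functions are $1$-Lipschitz, and
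\begin{equation}\label{eq:embedding}
d(x,y)\le\sum_{l=0}^k|f_l(x)-f_l(y)|.
\end{equation}
Indeed, for nodes on a common path the term $l=0$ suffices. For nodes $(i,a)$ and $(j,a')$ with $i\ne j$, the distance is $\min\{a+a',2L-a-a'\}\le L$. If $a$ and $a'$ lie on the same side of $L/2$, then the terms $l=i,j$ suffice. Otherwise the sum equals $L$.

As features, take $\lceil\eps\Lambda L^{p-1}\rceil$ copies of each $f_l/L$. For large $L$ this gives
\begin{equation}\label{eq:pathfeatures}
\ell_p(\phi)=\frac{\eps'\Lambda}{L}\sum_{x\in X}\sum_{l=0}^k|f_l(x)-f_l(\phi x)|^p\quad\text{for some fixed }\eps'\in[\eps,2\eps].
\end{equation}

\para{Co-optimal matchings.} Let $\phi_i:X\to X'$ move $o$ and the interior nodes of path $i$ one step along that path, and fix all other nodes. By \eqref{eq:pathfeatures}, $\ell_p(\phi_i)=O(\eps\Lambda)$. Only $O(L)$ terms of $c_p(\phi_i,\phi_j)$ involve a pole or a repeated node in either network. Since $g$ is $1/w$-Lipschitz, for large $L$ we have
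\[
c_p(\phi_i,\phi_j)\le\Big(\sum_{l=1}^k\Psi(\one_{i=l}+\one_{j=l})+\eps\Big)\Lambda.
\]
For independent uniform $i$ and $j$, the expectation of the sum is $k$ times the denominator in \eqref{eq:paths}.

\para{Hard matchings.} Let $\phi$ minimize $c_p(\phi)+2\ell_p(\phi)$. Comparison with $\phi_1$ gives $\ell_p(\phi)=O(\Lambda)$. By \eqref{eq:embedding} and \eqref{eq:pathfeatures}, $\sum_xd(x,\phi x)^p=O(L/\eps)$. Call $x$ \emph{good} if $d(x,\phi x)\le R$ and $x$ is at distance more than $R$ from both poles, and \emph{bad} otherwise. Then
\[
\sum_{x\text{ bad}}d(x,\phi x)\le R^{1-p}\,O(L/\eps)+O(R^2)=O(\eps L),
\]
and the number of bad nodes is also $O(\eps L)$. A good node $x=(i,a)$ is sent to $(i,a+s(x))$, where $|s(x)|\le R$. Let $G_i$ be the set of good nodes on path $i$.

Send one unit of flow from each $x$ to $\phi x$ along a shortest path. The total is an integer flow of value $1$ from $o$ to $o'$. It has a constant value $q_i\in\Z$ along path $i$, and $\sum_iq_i=1$. Summing it over the $L$ edges of that path gives
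\begin{equation}\label{eq:flow}
\sum_{x\in G_i}s(x)=q_iL+O(\eps L),\qquad\text{while}\qquad |G_i|=L-O(\eps L).
\end{equation}

Let $x=(i,a)$ and $y=(i,a')$ be good. If $a\ne a'$ and $a+a'$ is farther than $2R+1$ from $w\Z$, then $(x,y)$ contributes exactly $w^{-p}\Psi(s(x)+s(y))$ to $c_p(\phi)$. There are $O(RL^2/w)$ other such pairs, and for each of them $\Psi(s(x)+s(y))=O(R^p)$. By the choice of $w$,
\[
c_p(\phi)\ge w^{-p}\sum_{i=1}^k\ \sum_{x,y\in G_i}\Psi(s(x)+s(y))-O(\eps\Lambda).
\]
If $q_i\ge1$, bound the convex function $\Psi$ below by its tangent at $2$, whose slope is positive. By \eqref{eq:flow}, the inner sum is then at least $(\Psi(2)-O(\eps))L^2$. If $q_i\le0$, use the tangent at $0$, whose slope is nonpositive, to obtain $(\Psi(0)-O(\eps))L^2$. Some $q_i$ is positive, and $\Psi(2)\ge\Psi(0)$. Therefore
\[
c_p(\phi)\ge\big((k-1)\theta^p+(2-\theta)^p-O(\eps)\big)\Lambda,
\]
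whose main term is $k\Lambda$ times the numerator in \eqref{eq:paths}.

Finally, absorb the features by Lemma~\ref{lem:features}, and pass to metric spaces by Remark~\ref{rmk:metric}. The extended bijections $\phi_i$ differ at $O(L)$ nodes, so this last step adds $O(L)=O(\eps\Lambda)$ to their co-optimal costs. Applying \eqref{eq:birkhoff} and letting $\eps\to0$ proves \eqref{eq:paths}.
\end{proof}

\end{document}
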